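\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\bi}{{\bar\imath}}
\newcommand{\Ad}{\mathrm{Ad}\,}
\newcommand{\Ind}{\mathrm{Ind}}

\begin{document}
\title[Arbitrary amalgamated free products]{Centers and central sequences of arbitrary amalgamated free products of von Neumann algebras}
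\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the center, the flow of weights and the asymptotic centralizer of an arbitrary amalgamated free product come from the amalgamated subalgebra, except on the direct summands that are amenable relative to a free component. We also give explicit conditions under which every central sequence lies in the amalgamated subalgebra.
\end{abstract}

\maketitle

\section{Introduction}

For free products over the scalars, the questions of factoriality, type classification and fullness were settled by Ueda \cite{Ue11a,Ue11b}. Unless both components are two-dimensional, a non-trivial free product is the direct sum of a finite dimensional algebra and a full factor. In \cite{Ue13} he took up the same questions for amalgamated free products $(M,E)=(M_1,E_1)\star_N(M_2,E_2)$. He answered them when $N$ is of type I, $M_1$ is diffuse relative to $N$ and $M_2\supseteq N$ is entirely non-trivial; see also \cite{HV}.

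The strongest general results we know are due to Houdayer and Isono \cite{HI}. Assuming that $M_1\not\preceq_{M_1}N$ and that $M_2\supseteq N$ is entirely non-trivial, they proved $\cZ(M)\subseteq N$ and computed the T-set. To locate the center of the continuous core and the central sequences they need more, for instance that $N$ is of type I or that $M$ is a crossed product. They also extended an alternative of Ioana \cite[Theorem 6.3]{Io}, which for algebras far from the free components places centralizing sequences in $M\vee N^\omega$. Other results require unitaries orthogonal to $N$ \cite{Io,GGKLN}, or concern tracial hyperfinite components over atomic subalgebras \cite{DR,Re}.

The aim of this paper is to treat all amalgamated free products. Let $z$ be the largest central projection such that no non-zero direct summand of $Mz$ is amenable relative to $M_1$ or $M_2$. With no assumption on $N$, $M_1$, $M_2$ beyond $\sigma$-finiteness, Theorem \ref{T-main} provides a projection $f\in N'\cap M$ with central support $z$ such that
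\[
\cZ(M)f\subseteq\cZ(N)f,\qquad M_\omega f\subseteq N_\omega f,
\]
and it does the same for the continuous cores. Thus the center and the asymptotic centralizer of $Mz$ embed into those of $N$, and the flow of weights of $Mz$ is a factor of that of a direct summand of $N$. In particular, if $z\ne0$ and $N$ is a factor, a full factor, or a factor of type III$_1$, then so is $Mz$. Neither $z$ nor $f$ can be dropped (Remark \ref{R-sharp}).

Theorem \ref{T-explicit} complements this with conditions on the two inclusions which give $z=1$, $M'\cap M^\omega\subseteq N^\omega$ and $(\widetilde M)_\omega\subseteq(\widetilde N)_\omega$. One of them is the hypothesis of Houdayer and Isono quoted above, now with arbitrary $N$. So the type I assumption in \cite[Theorems 4.8, 4.10]{Ue13} and \cite[Theorem C]{HI} is not needed to place central sequences in $N^\omega$, and neither are the additional assumptions of \cite[Theorem A(v), Theorem E]{HI}. The other condition is an index inequality, which also covers inclusions of finite index.

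The proof imitates an argument on the Bass--Serre tree. The Fock space carries a projection $Q$ that plays the role of a half-tree, as in the Fredholm module of Julg and Valette \cite{JV}. We show that central sequences move $Q$ only by a small operator. This step belongs to the circle of ideas of Popa's spectral gap rigidity \cite{Po}, Peterson's derivations \cite{Pe} and the normalization of almost central vectors in \cite{OP}. We then minimize a submodular width over small perturbations of $Q$, in the way Dunwoody \cite{Du} finds narrow cuts in graphs. The extremal cut is invariant under central sequences, and its boundary is at most one edge. The idea of applying bimodular completely positive maps to first-letter projections comes from Boutonnet and Houdayer \cite{BH}.

Section 2 contains preliminaries, Section 3 carries out the argument just described, and Section 4 gives the theorems. We write $\cZ(P)$, $P^u$, $P^p$ for the center, the unitaries and the projections of $P$, $c_e^P$ for a central support, and $s(x)$ for a support projection. For $i\in\{1,2\}$ the other index is $\bi$. We fix a free ultrafilter $\omega$ on $\mathbb N$; other index sets require no change. Whenever fullness is mentioned, preduals are assumed separable.

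\section{Amalgamated Free Products and Dual Weights}

Let $(M,E)=(M_1,E_1)\star_N(M_2,E_2)$ be an amalgamated free product of $\sigma$-finite von Neumann algebras with respect to faithful normal conditional expectations, and put $M_i^\circ=\mathrm{Ker}(E_i)$. Fix a faithful normal state $\varphi$ with $\varphi=\varphi\circ E$, and let $H=L^2(M)$, $\xi_0$, $J$, $\Delta$, $\sigma_t$ be the associated objects. The modular group preserves $N$ and each $M_i$ \cite{Ue99}, so there are $\varphi$-preserving conditional expectations $E_{M_i}$ and Jones projections $e_N$, $e_{M_i}$. We write $\langle M,P\rangle=(JPJ)'$.

For $k\ge1$ let $H_k^i\subseteq H$ be the closed span of the alternating words of length $k$ whose last letter is in $M_i^\circ$, and put $H_0^i=L^2(N)$. Then
\begin{equation}\label{Eq-fock}
H_{k+1}^i=H_k^{\bi}\otimes_NH_1^i,\qquad H=\Big(\bigoplus_{k\ge0}H_k^{\bi}\Big)\otimes_NL^2(M_i).
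\end{equation}
Let $R_i$ be the projection onto $\bigoplus_{k\ge0}H_k^{\bi}$, and put $L_i=JR_iJ$. Thus $R_i$ removes the words that end in $M_i^\circ$, and $L_i$ removes those that begin in $M_i^\circ$. These projections do not depend on $\varphi$, and they commute with $N$, $JNJ$ and $\Delta^{it}$. Inspecting words gives
\begin{equation}\label{Eq-LR}
\begin{gathered}
L_1+L_2=R_1+R_2=1+e_N,\qquad R_i\in M_{\bi}',\qquad L_i\in\langle M,M_{\bi}\rangle,\\
L_ie_{M_i}=e_N,\qquad L_iyL_i=E(y)L_i\quad(y\in M_i).
\end{gathered}
\end{equation}

Let $F:P\to P_0$ be a faithful normal conditional expectation. An \emph{$F$-row} is a finite family $(m_j)$ in $P$ with $[F(m_j^*m_k)]_{j,k}\le1$. Any finite family becomes a row after right multiplication by $([F(m_j^*m_k)]+\varepsilon)^{-1/2}$. For positive operators $a,h$ we write
\[
a\lhd_ih\quad\text{if}\quad\sum_jm_jam_j^*\le h\ \text{ for every $E_i$-row $(m_j)$ in $M_i$}.
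\]
This implies $a\le h$. By \eqref{Eq-LR} we have $L_i\lhd_i1$.

When $P$ acts on a Hilbert space, $F^{-1}:P_0'\to P'$ denotes the dual operator-valued weight \cite{Ko}. We need the usual Pimsner--Popa basis formula for it, in a form that does not require a basis.

\begin{lemma}\label{L-dual}
For $X\in(P_0')_+$ and a vector $\xi$, the value $\omega_\xi(F^{-1}(X))$ is the supremum of $\sum_j\langle Xm_j^*\xi,m_j^*\xi\rangle$ over all $F$-rows.
\end{lemma}
\begin{proof}
Let $\chi$ be a faithful normal state on $P_0$. Suppose first that $X=\theta^\chi(\eta,\eta)$ for a $\chi$-bounded vector $\eta$, in the notation of \cite{Co}. Then $\langle X\zeta,\zeta\rangle=\sup\{|\langle n\eta,\zeta\rangle|^2\,|\,n\in P_0,\ \chi(n^*n)\le1\}$. The defining relation $d(\omega_\xi\circ F^{-1})/d\chi=d\omega_\xi/d(\chi\circ F)$ gives
\[
\omega_\xi(F^{-1}(X))=\sup\{|\langle m\eta,\xi\rangle|^2\,|\,m\in P,\ \chi\circ F(m^*m)\le1\}.
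\]
The sum attached to a row is this supremum restricted to those $m=\sum_jm_jn_j$ with $n_j\in P_0$ and $\sum_j\chi(n_j^*n_j)\le1$. This proves one inequality. Normalizing a finite family into a row proves the other, simultaneously for finitely many $\eta$. Finally, every positive element of $P_0'$ is a sum of operators $\theta^\chi(\eta,\eta)$.
\end{proof}

Conjugating $E^{-1}$, $E_i^{-1}$ and $E_{M_i}^{-1}$ by $J$, we obtain operator-valued weights
\[
\widehat E:\langle M,N\rangle\to M,\qquad\widehat E_i:\langle M,N\rangle\to\langle M,M_i\rangle,\qquad\widehat E_{M_i}:\langle M,M_i\rangle\to M.
\]
The following facts are in \cite{Ko} and \cite[\S2]{ILP}. One has $\widehat E=\widehat E_{M_i}\circ\widehat E_i$ and $\widehat E(xe_Ny)=xy$. The modular group of $\varphi\circ\widehat E$ is $\Ad\Delta^{it}$. If $\widehat E(XX^*)$ is bounded, then $Xe_N=\widehat E(Xe_N)e_N$ (the push-down lemma). By Lemma \ref{L-dual}, $\widehat E_i(X)\le1$ if and only if $JXJ\lhd_i1$. In particular $\widehat E_i(R_i)\le1$.

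The continuous cores satisfy $(\widetilde M,\widetilde E)=(\widetilde M_1,\widetilde E_1)\star_{\widetilde N}(\widetilde M_2,\widetilde E_2)$ \cite[Theorem 5.1]{Ue99}. The dual action $\theta$ preserves each $\widetilde M_i$, commutes with $\widetilde E$ and has fixed point algebra $M$. The ultraproducts $M_1^\omega$, $M_2^\omega$ are free over $N^\omega$ \cite[Proposition 4]{Ue03}. The modular group of $\varphi^\omega$ is $(\sigma_t)^\omega$, and the asymptotic centralizer is $M_\omega=M'\cap(M^\omega)_{\varphi^\omega}$ \cite{AH}.

\section{Technical Results}

\subsection{Elementary direct summands}

\begin{definition}\label{D-el}
A projection $p\in\cZ(M)$ is \emph{elementary} if $p=a_1+a_2$ for some $a_i\in(N'\cap M)_+$ with $a_i\lhd_ip$ $(i=1,2)$.
\end{definition}

One may think of $a_1,a_2$ as the masses that an invariant probability measure on a compactified tree gives to the two sides of an edge. Central subprojections and orthogonal sums of elementary projections are elementary. Hence there is a largest elementary projection, and \emph{from now on it is denoted by $1-z$}.

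\begin{lemma}\label{L-el}
Let $h\in\cZ(M)_+$ and $a_i\in(N'\cap M)_+$ satisfy $a_i\lhd_ih$ and $a_1+a_2\ge h$. Then $hz=0$.
\end{lemma}
\begin{proof}
Let $p=1_{[\varepsilon,\infty)}(h)$ and $a=a_1h^{-1}p$. Then $a\lhd_1p$ and $0\le p-a\le a_2h^{-1}p\lhd_2p$. So $p$ is elementary for every $\varepsilon>0$.
\end{proof}

For $p\in\cZ(M)^p$, recall that $Mp$ is \emph{amenable relative to $M_i$} if there is an $M$-bimodular completely positive map $\Phi:\langle M,M_i\rangle\to M$ with $\Phi(1)=p$. The next proposition shows that our $z$ is the one described in the introduction.

\begin{proposition}\label{P-amen}
The projection $1-z$ is the join of all $p\in\cZ(M)^p$ such that $Mp$ is amenable relative to $M_1$ or to $M_2$.
\end{proposition}
\begin{proof}
Let $\Phi:\langle M,M_1\rangle\to M$ be bimodular and completely positive. Since $1-L_2\le L_1$, the elements
\begin{equation}\label{Eq-wit}
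a_1=\Phi(1-L_2),\qquad a_2=\Phi(L_2)
\end{equation}
satisfy Lemma \ref{L-el} with $h=\Phi(1)$. Hence $\Phi(1)z=0$, and likewise for $M_2$.

Conversely, let $p=a_1+a_2\ne0$ be elementary. It suffices to find a non-zero bimodular completely positive map $\Phi:\langle M,M_i\rangle\to M$, for some $i$, with $\Phi(1)\le p$. Normalizing a finite family into a row shows that $S_i(m\otimes\xi)=ma_i^{1/2}\xi$ defines a contraction $L^2(M_i)\otimes_NH\to pH$. It intertwines the left $M_i$-actions and the right $M$-actions, so $b_i:=p-S_iS_i^*\in(M_i'\cap M)_+$. For words $w$ define
\[
W_k^i(w\otimes\xi)=wa_i^{1/2}\xi\ \text{ on }H_k^i\otimes_NH,\qquad Y_k^i(w\otimes\xi)=wb_i^{1/2}\xi\ \text{ on }H_k^{\bi}\otimes_NH.
\]
From $S_iS_i^*=a_i+W_1^iW_1^{i*}$ we get $W_1^iW_1^{i*}+b_i=a_{\bi}$. So the row operator $(W_1^i,b_i^{1/2})$ equals $a_{\bi}^{1/2}v$, where $v$ is a left $N$-linear partial isometry with $vv^*=s(a_{\bi})$. By \eqref{Eq-fock}, $(W_{k+1}^i,Y_k^i)=W_k^{\bi}(1\otimes v)$. By induction all these operators are bounded, and
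\begin{equation}\label{Eq-tele}
W_{k+1}^iW_{k+1}^{i*}+Y_k^iY_k^{i*}=W_k^{\bi}W_k^{\bi*},\qquad\sum_iW_0^iW_0^{i*}=p.
\end{equation}

Suppose that some $b_i\neq0$. By \eqref{Eq-tele}, $\sum_kY_k^iY_k^{i*}\le p$. Hence, by \eqref{Eq-fock}, $Y(y\otimes\xi)=yb_i^{1/2}\xi$ is a non-zero contractive $M$-bimodule map $H\otimes_{M_i}H\to pH$. We can take $\Phi(X)=Y(X\otimes1)Y^*$.

Suppose now that $b_1=b_2=0$. Then $\sum_iW_k^iW_k^{i*}=p$ for all $k$. Let $V_n:H\to(H\otimes_NH)^{\oplus2}$ be the adjoint of $(2n)^{-1/2}\sum_{k=1}^{2n}(W_k^1,W_k^2)$. Then $V_n^*V_n=p$, and $V_n$ intertwines the right $M$-actions. The space $\bigoplus_{k=1}^{2n}H_k^i$ is invariant under $M_{\bi}$, and $\bigoplus_{k=2}^{2n+1}H_k^i$ is invariant under $M_i$. Therefore $\|yV_n-V_ny\|=O(n^{-1/2})$ for $y\in M_1\cup M_2$. For $X\in N'$, the weak limit $\Psi(X)=\lim_{n\to\omega}V_n^*(1\otimes X)V_n$ thus commutes with $M_1$ and $M_2$. So $\Psi:N'\to M'$ is $M'$-bimodular and completely positive, with $\Psi(1)=p$. Conjugate it by $J$ and restrict to $\langle M,M_1\rangle$.
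\end{proof}

\subsection{An enlargement containing the central sequences}

The first lemma is akin to \cite[Theorem B]{HI}.

\begin{lemma}\label{L-near}
$(M'\cap M^\omega)z\subseteq M_1^\omega\vee M_2^\omega$.
\end{lemma}
\begin{proof}
The algebra $M_1^\omega\vee M_2^\omega$ contains $M$ and is the range of a $\varphi^\omega$-preserving conditional expectation. So it suffices to prove $xz=0$ for every $x=(x_n)\in M'\cap M^\omega$ in the kernel of that expectation. The map $V:H\to H^\omega$, $V\xi=(x_n\xi)_n$, intertwines both $M$ and $JMJ$. Also $e_NV=0$, because $E^\omega(xy)=0$ for all $y\in M$. Hence $a_i:=V^*L_iV$ equals $V^*(1-L_{\bi})V$, and by \eqref{Eq-LR} it commutes with $JM_1J$, $JM_2J$ and $N$. With $h=V^*V\in\cZ(M)$ we have $a_1+a_2=h$ and $a_i\lhd_ih$. Lemma \ref{L-el} gives $Vz=0$.
\end{proof}

We need an enlargement of $M$ with a symmetry whose fixed points are exactly $M$. For a finite set $F\subset\mathbb Z$, let $\omega_F$ be the ultrafilter on $\mathbb N^F$ given by iterated $\omega$-limits in the order of $F$. For $F\subseteq F'$ the coordinate projection maps $\omega_{F'}$ to $\omega_F$. It thus induces an embedding $M^{\omega_F}\subseteq M^{\omega_{F'}}$ compatible with the states, the modular groups and the lifted conditional expectations. Form the inductive limit with respect to the states. In it, let $\cM_i$ and $\cN$ be generated by the algebras $M_i^{\omega_F}$ and $N^{\omega_F}$, and put $\cM=\cM_1\vee\cM_2$. We keep the letters $E$ and $\varphi$ for the extensions, and let $E_M:\cM\to M$ be the $\varphi$-preserving conditional expectation. Then:
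\begin{itemize}
\item[(M1)] $(\cM,E)$ is the amalgamated free product of $\cM_1$ and $\cM_2$ over $\cN$.
\item[(M2)] The shift of $\mathbb Z$ induces an automorphism $\beta$ of $\cM$ that preserves $\varphi$, $\cM_1$, $\cM_2$ and $\cN$, and whose fixed point algebra is $M$.
\item[(M3)] $N'\cap M$ commutes with $\cN$.
\end{itemize}
For (M2), note that $\varphi(x\beta^n(y))=\varphi(E_M(x)E_M(y))$ whenever $x,y\in M^{\omega_F}$ and $n$ is large. Put
\[
D=M'\cap\cM_\varphi .
\]
Identify $M^\omega$ with $M^{\omega_{\{0\}}}$. Then $D$ contains $\cZ(M)$ and, by Lemma \ref{L-near}, $M_\omega z$. The algebra $D$ does not depend on $\varphi$, since the relevant Connes cocycles lie in $M$.

For the rest of this section, the symbols $J$, $\Delta$, $\xi_0$, $e_N$, $L_i$, $R_i$, $\widehat E$, $\widehat E_i$ refer to the amalgamated free product (M1) acting on $L^2(\cM)$. The relation $\lhd_i$ still refers to rows in $M_i$. Put
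\[
\cR=\langle\cM,\cN\rangle\cap N'\cap\{\Delta^{it}\}',\qquad\cB=N'\cap M_\varphi,\qquad\sT=E_M\circ\widehat E,\qquad\psi=\varphi\circ\sT,
\]
and $\|X\|_2=\psi(X^*X)^{1/2}$. This quantity is $\sigma$-weakly lower semicontinuous. Since $\cR$ lies in the centralizer of $\psi$, the restriction of $\psi$ to $\cR$ is a faithful normal trace, possibly not semifinite. The algebra $\cR$ contains $\cB$, $D$, $e_N$, $L_i$ and $R_i$, and $\sT$ maps $\cR_+$ into the extended positive cone of the finite algebra $\cB$. The automorphism $\beta$ acts on $\cR$ and preserves $\psi$. Finally put
\[
Q_1=1-R_2,\qquad Q_2=R_1,\qquad\text{so that}\qquad Q_i\in\cR\cap M_i',\qquad Q_2-Q_1=e_N.
\]

\subsection{Small operators}

Call $X\in\cR$ \emph{small} if $\sT(zX^*Xz)$ is densely defined. Equivalently, there are projections $p\in\cB$, with $\varphi(p)$ arbitrarily close to $1$, such that $\|Xzp\|_2<\infty$. The small operators form a $\beta$-invariant left ideal of $\cR$. It contains every $X$ with $\|X\|_2<\infty$, and it is stable under right multiplication by $\cR\cap M'$.

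\begin{proposition}\label{P-small}
Let $X_{i,\lambda}\in\cR\cap M_i'$ $(i=1,2)$ be bounded nets with $\sup_\lambda\|X_{2,\lambda}-X_{1,\lambda}\|_2<\infty$. If every $X_{2,\lambda}$ is small and $X_{2,\lambda}\to X$ $*$-strongly, then $X$ is small.
\end{proposition}
\begin{proof}
Multiplying on the right by $z$, we may assume $X_{i,\lambda}=X_{i,\lambda}z$.

\emph{Step 1.} Let $X_1,X_2\in\cR z$ be small and let $t>0$. Put $k_i=\sT(X_i^*X_i)$ and $b_i=(t^2+k_i)^{-1/2}\in\cB$. We claim that
\begin{equation}\label{Eq-lip}
\|X_1b_1-X_2b_2\|_2\le3t^{-1}\|X_1-X_2\|_2 .
\end{equation}
Assume first that $\|X_i\|_2<\infty$. The two vectors $(t1,X_i)$ of the right $\cB$-module $L^2(\cB)\oplus L^2(\cR,\psi)$ can be realized as columns in $L^2(M_3(\mathbb C)\otimes\cB)$, with absolute values $b_i^{-1}$. The Araki--Yamagami inequality \cite{AY} gives $\|b_1^{-1}-b_2^{-1}\|_{L^2(\cB)}\le\sqrt2\,\|X_1-X_2\|_2$. (For traces, it follows by applying $\mathrm{Tr}(ST)\le\mathrm{Tr}(|S||T|)$ to self-adjoint dilations.) Since $k_2\le b_2^{-2}$,
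\[
\|X_2(b_1-b_2)\|_2\le\|b_2^{-1}(b_1-b_2)\|_{L^2(\cB)}=\|(b_2^{-1}-b_1^{-1})b_1\|_{L^2(\cB)}\le\sqrt2\,t^{-1}\|X_1-X_2\|_2 .
\]
Adding $\|(X_1-X_2)b_1\|_2\le t^{-1}\|X_1-X_2\|_2$ gives \eqref{Eq-lip}. In general, we may assume that the right side of \eqref{Eq-lip} is finite. Apply the case just proved to $X_1p$ and $X_2p$, where $p\nearrow1$ are spectral projections of $k_1$. The operators $(t^2+pk_ip)^{-1/2}$ converge to $b_i$ in measure, hence strongly, and lower semicontinuity proves \eqref{Eq-lip}.

\emph{Step 2.} Put $k_{i,\lambda}=\sT(X_{i,\lambda}^*X_{i,\lambda})$. This operator is affiliated with $\cB\cap M_i'$. We claim that
\begin{equation}\label{Eq-meas}
\lim_{t\to\infty}\ \sup_\lambda\ \varphi\big(1_{(t^2,\infty)}(k_{2,\lambda})\big)=0 .
\end{equation}
If not, there are $\varepsilon>0$ and indices $\lambda_n$ with $\varphi(1_{(n^2,\infty)}(k_{2,\lambda_n}))\ge\varepsilon$. Put
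\[
Y_{i,n}=X_{i,\lambda_n}(n^2+k_{i,\lambda_n})^{-1/2},\qquad h_{i,n}=\sT(Y_{i,n}^*Y_{i,n}),\qquad a_{i,n}=\sT(Y_{i,n}^*L_iY_{i,n}).
\]
Then $Y_{i,n}$ and $h_{i,n}$ commute with $M_i$, and $h_{i,n}=k_{i,\lambda_n}(n^2+k_{i,\lambda_n})^{-1}\le z$. Moreover $\varphi(h_{2,n})\ge\varepsilon/2$, and $a_{i,n}\lhd_ih_{i,n}$. By \eqref{Eq-lip}, $\|Y_{1,n}-Y_{2,n}\|_2\to0$. So the Cauchy--Schwarz inequality shows that
\[
\sT(Y_{1,n}^*ZY_{1,n})-\sT(Y_{2,n}^*ZY_{2,n})\longrightarrow0\quad\text{in }L^1(\cB)\qquad(Z\in\cR).
\]
Take weak limits along $\omega$. The sequences $h_{1,n}$ and $h_{2,n}$ have the same limit $h$. It commutes with $M_1$ and $M_2$, and $0\neq h\le z$. The limits $a_i$ of $a_{i,n}$ satisfy $a_i\lhd_ih$, and $a_1+a_2\ge h$ because $L_1+L_2\ge1$. This contradicts Lemma \ref{L-el}.

\emph{Step 3.} Given $\varepsilon>0$, use \eqref{Eq-meas} to find $t$ and projections $p_\lambda\in\cB$ with $\varphi(1-p_\lambda)\le\varepsilon$ and $\|X_{2,\lambda}p_\lambda\|_2\le t$. Along a subnet, $p_\lambda\to g$ weakly, and then $X_{2,\lambda}p_\lambda\to Xg$ weakly. Hence $\|Xg\|_2\le t$. The projection $p=1_{[1/2,1]}(g)$ satisfies $\varphi(1-p)\le2\varepsilon$ and $\|Xp\|_2\le2t$.
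\end{proof}

\begin{lemma}\label{L-comm}
The commutator $[Q_2,x]$ is small for every $x\in D$.
\end{lemma}
\begin{proof}
Let $\ell_i$ be the operator that counts the letters from $\cM_i^\circ$ in an alternating word. Note that $|\ell_1-\ell_2|\le1$. We have $[Q_2,m]=0$ for $m\in\cM_2$ and $[Q_2,m]=e_Nm-me_N$ for $m\in\cM_1$. So for an alternating word $w$, the commutator $[Q_2,w]$ is a signed sum of $2\ell_1(w)$ terms $ue_Nv$, where $w=uv$ is split just before or just after a letter from $\cM_1^\circ$. The $\psi$-inner product of $ue_Nv$ and $u'e_Nv'$ is $\varphi(v^*E(u^*u')v')$. It equals $\varphi(w^*w')$ if $w$ and $w'$ have the same pattern and are split at the same place, and it is $0$ otherwise. Hence
\begin{equation}\label{Eq-energy}
\|[Q_2,y]\|_2^2=2\|\ell_1^{1/2}y\xi_0\|^2\qquad\text{for $y$ in the algebraic free product.}
\end{equation}

For $0<r<1$ let $\rho_r^i$ be the free product of the identity of $\cM_i$ and the map $r\,\mathrm{id}+(1-r)E$ on $\cM_{\bi}$ \cite{BD}. It is a normal $\cM_i$-bimodular unital completely positive map, and it acts on $L^2(\cM)$ as $r^{\ell_{\bi}}$. Put $X_{i,r}=[Q_i,\rho_r^i(x)]\in\cR\cap M_i'$. For $m=\min(\ell_1,\ell_2)$ we have
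\[
\ell_1(r^{\ell_1}-r^{\ell_2})^2\le(m+1)r^{2m}(1-r)^2\le1,
\]
and $\ell_1r^{2\ell_1}$ is bounded for each $r$. By \eqref{Eq-energy}, the Kaplansky density theorem and lower semicontinuity, $\|X_{2,r}\|_2<\infty$ and
\[
\|X_{2,r}-X_{1,r}\|_2\le\|[Q_2,\rho_r^2(x)-\rho_r^1(x)]\|_2+\|[e_N,\rho_r^1(x)]\|_2\le(\sqrt2+2)\|x\|.
\]
Now let $r\to1$ and apply Proposition \ref{P-small}.
\end{proof}

The next lemma says that $Q_2$ is not a small perturbation of an $M$-invariant projection on any part of $z$.

\begin{lemma}\label{L-inv}
Let $z_1\le z$ be a projection in $\cZ(M)$, and let $A\le z_1$ be a projection in $\cR\cap M'$. If $X:=A-Q_2z_1$ is small, then $z_1=0$.
\end{lemma}
\begin{proof}
We first show that $\widehat E_1(A)\le1$. For $\delta>0$ we have
\[
A=A^*A\le(1+\delta)z_1R_1z_1+(1+\delta^{-1})X^*X .
\]
Let $e\le z_1$ be the spectral projection of $\widehat E_1(A)$ for $[1+2\delta,\infty]$. It belongs to $\langle\cM,\cM_1\rangle$ and commutes with $M$ and $\Delta^{it}$. Since $\widehat E_1(R_1)\le1$, we get $\delta e\le(1+\delta^{-1})\widehat E_1(eX^*Xe)$. Applying $E_M\circ\widehat E_{\cM_1}$ gives
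\[
h:=E_M\circ\widehat E_{\cM_1}(e)\le\delta^{-1}(1+\delta^{-1})\,\sT(eX^*Xe).
\]
The operator $Xe$ is small, so $h$ is densely defined. It is affiliated with $\cZ(M)z_1$. Let $p=1_{[0,n]}(h)$. Then $\Phi(Y)=E_M\circ\widehat E_{\cM_1}(peYep)$ is an $M$-bimodular completely positive map $\langle\cM,\cM_1\rangle\to M$ with $\Phi(1)=hp$. Formula \eqref{Eq-wit} and Lemma \ref{L-el} give $hp=0$. As $n$ is arbitrary, $h=0$, and so $e=0$. Thus $\widehat E_1(A)\le1$, and $JAJ\lhd_11$ by Lemma \ref{L-dual}.

The operator $(z_1-A)-R_2z_1=-X-e_Nz_1$ is also small. So the same argument gives $J(z_1-A)J\lhd_21$. Now compress $JAJ$ and $J(z_1-A)J$ to $H=L^2(M)$. The compressions commute with $JMJ$ and $N$, so they are elements $a_1,a_2\in(N'\cap M)_+$. They satisfy $a_1+a_2=z_1$ and $a_i\lhd_iz_1$. Hence $z_1$ is elementary, and $z_1=0$.
\end{proof}

\subsection{Cuts of minimal width}

A \emph{cut} is a pair $\bA=(A_1,A_2)$ of projections $A_i\in\cR\cap M_i'$ with $A_1\le A_2$. Its \emph{boundary} is $\partial\bA=A_2-A_1$, and its \emph{width} is $w(\bA)=\psi(\partial\bA)$. Order and lattice operations on cuts are taken componentwise. The basic example is $\bQ=(Q_1,Q_2)$, whose boundary is $e_N$. Put
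\[
\bQ^-=\bigwedge_{u\in D^u}u\bQ u^*,\qquad\bQ^+=\bigvee_{u\in D^u}u\bQ u^* .
\]
Let $\cL$ be the set of cuts $\bA$ of finite width such that $\bQ^-\le\bA\le\bQ^+$ and $A_2-Q_2$ is small. It contains $\bQ$.

For $c\in\cZ(N)^p$, the projection $JcJ$ is central in $\langle\cM,\cN\rangle$ by (M3). We say that a relation holds \emph{over $c$} if it holds after multiplication by $JcJ$, and we put $w_c(\bA)=\psi(\partial\bA\,JcJ)$. Two elements of $\cL$ can be pasted, one over $c$ and the other over $1-c$, to give an element of $\cL$.

\begin{lemma}\label{L-lattice}
\begin{itemize}
\item[(1)] $\cL$ is a lattice, and $w_c(\bA\wedge\bB)+w_c(\bA\vee\bB)\le w_c(\bA)+w_c(\bB)$.
\item[(2)] The limit of a monotone net in $\cL$ of bounded width belongs to $\cL$.
\item[(3)] The width attains its minimum on $\cL$, and there are a smallest and a largest minimizer. Both commute with $D$ and are fixed by $\beta$.
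\end{itemize}
\end{lemma}
\begin{proof}
(1) Consider the following operators in $M_2(\mathbb C)\otimes\cR$:
\[
S=\begin{pmatrix}\partial\bA\\ \partial\bB\end{pmatrix}\partial(\bA\wedge\bB),\qquad T=\partial(\bA\vee\bB)\,\big(\partial\bA,\ -\partial\bB\big).
\]
The right support of $S$ is $\partial(\bA\wedge\bB)$, and the left support of $T$ is $\partial(\bA\vee\bB)$. Also $TS=0$, because $\partial\bA\,\zeta-\partial\bB\,\zeta=B_1\zeta-A_1\zeta$ for $\zeta$ in the range of $A_2\wedge B_2$. So $\partial(\bA\wedge\bB)$ and $\partial(\bA\vee\bB)$ are equivalent to orthogonal subprojections of $\partial\bA\oplus\partial\bB$. This proves the inequality.

To see that $\bA\vee\bB\in\cL$, put
\[
Z_i=(1-A_i)B_i(1-A_i),\qquad X_{i,\varepsilon}=Z_i(Z_i+\varepsilon)^{-1}\in\cR\cap M_i'.
\]
As $\varepsilon\searrow0$, the operator $X_{2,\varepsilon}$ increases to $A_2\vee B_2-A_2$. It is small, since $X_{2,\varepsilon}^2\le\varepsilon^{-1}Z_2\le\varepsilon^{-1}(A_2-B_2)^2$. The difference
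\[
X_{2,\varepsilon}-X_{1,\varepsilon}=\varepsilon(Z_1+\varepsilon)^{-1}(Z_2-Z_1)(Z_2+\varepsilon)^{-1}
\]
has norm at most $1$, and its support has trace at most $2w(\bA)+w(\bB)$. By Proposition \ref{P-small}, $A_2\vee B_2-A_2$ is small. For $\bA\wedge\bB$, argue in the same way with $Z_i=A_i(1-B_i)A_i$, whose support is $A_i-A_i\wedge B_i$.

(2) Apply Proposition \ref{P-small} to $X_{i,\lambda}=A_{i,\lambda}-Q_i$. The limit has finite width by lower semicontinuity.

(3) Let $w_0$ be the infimum of $w$ on $\cL$. By (1), the excess $w-w_0$ of a meet or a join is at most the sum of the excesses. Choose $\bA_n$ with excess at most $2^{-n}$. By (2) and lower semicontinuity, $\bigvee_n\bigwedge_{k\ge n}\bA_k$ is a minimizer. Likewise the meet and the join of all minimizers are minimizers. For $u\in D^u$ we have $uA_2u^*-Q_2=u(A_2-Q_2)u^*-[Q_2,u]u^*$. So Lemma \ref{L-comm} shows that $\Ad u$ preserves $\cL$. It also preserves $w$, and $\beta$ preserves both as well. The invariance follows.
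\end{proof}

\begin{proposition}\label{P-cut}
There are a cut $\bC\in\cL$ commuting with $D$ and a projection $r\in\cZ(N)$ with the following properties. Over $1-r$ one has $\partial\bC=0$. Over $r$ one has $\bC=\bQ^+$, and $\partial\bC\,e_N$ has left support $\partial\bC$ and right support $e_N$.
\end{proposition}
\begin{proof}
Let $\bB$ and $\bC$ be the smallest and the largest minimizer. By pasting, both minimize every $w_c$. Moreover, if $\bA\in\cL$ satisfies $w_c(\bA)\le w_c(\bB)$, then $\bB\le\bA\le\bC$ over $c$. We also use the following consequence of (M2): every $\beta$-invariant projection in $e_N\cR e_N$ has the form $ce_N=JcJe_N$ with $c\in\cZ(N)^p$.

Let $qe_N$, with $q\in\cZ(N)^p$, be the left support of $e_N(B_2\wedge Q_2)=e_N\partial(\bB\wedge\bQ)$.

Over $1-q$ we have $B_2\wedge Q_2\le Q_1$. Hence $\partial\bB$ is injective on the range of $\partial(\bB\wedge\bQ)$ there, and $w_{1-q}(\bB\wedge\bQ)\le w_{1-q}(\bB)$. So $\bB\le\bB\wedge\bQ$, and therefore $B_2\le Q_1$, over $1-q$. As $B_2$ commutes with $D$, this gives $B_2\le Q_1^-\le B_1$ over $1-q$. Thus $w_{1-q}(\bC)=w_{1-q}(\bB)=0$.

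Over $q$ we have $w_q(\bB\wedge\bQ)\ge\psi(qe_N)=w_q(\bQ)$. By Lemma \ref{L-lattice}(1), $w_q(\bB\vee\bQ)\le w_q(\bB)$. So $\bQ\le\bB\vee\bQ\le\bC$ over $q$. As $\bC$ commutes with $D$, we get $\bC=\bQ^+$ over $q$.

Let $re_N$, with $r\le q$, be the right support of $\partial\bC\,e_NJqJ=(1-C_1)e_NJqJ$. Over $q-r$ we have $e_N\le C_1$. Hence $Q_2\le C_1$, and so $C_2=Q_2^+\le C_1$ there. Thus $\partial\bC=0$ over $1-r$. Finally, the left support of $\partial\bC\,e_NJrJ$ lies under $\partial\bC$ and has trace $\psi(re_N)=w_r(\bQ)\ge w_r(\bC)$. So it equals $\partial\bC$.
\end{proof}

\begin{proposition}\label{P-key}
There are a projection $f\in N'\cap M$ with $c_f^M\ge z$ and a normal $*$-homomorphism $\pi:D\to N'\cap\cN_\varphi$ such that $xf=\pi(x)f$ for all $x\in D$. The projection $f$ is fixed by every automorphism of $M$ that preserves $M_1$ and $M_2$ and commutes with $E$.
\end{proposition}
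\begin{proof}
Let $c\in\cZ(N)^p$ be the largest projection over which $\partial\bQ^+e_N$ has left support $\partial\bQ^+$ and right support $e_N$. Let $V\in\cR$ be the partial isometry in the polar decomposition of $\partial\bQ^+e_NJcJ$. It is fixed by $\beta$, and $V^*V=ce_N$, while $VV^*=\partial\bQ^+JcJ$ commutes with $D$. So the formula $\pi(x)e_N=V^*xV$ defines a normal $*$-homomorphism $\pi:D\to N'\cap\cN_\varphi$, and $xV=V\pi(x)$.

The operator $k=\widehat E(VV^*)$ is integrable. It is invariant under $\beta$, the modular group and $\Ad N^u$, so it is affiliated with $\cB$. Put $f=s(k)$ and $p_n=1_{[0,n]}(k)$. Then $f\ge VV^*$. By the push-down lemma, $p_nV=v_ne_N$ with $v_n=\widehat E(p_nV)$. The same invariances give $v_n\in\cB$. From $xV=V\pi(x)$ and (M3) we get $xv_n=v_n\pi(x)=\pi(x)v_n$. Since $v_nv_n^*=p_nk$, it follows that $(x-\pi(x))f=0$.

Let $\bC$ and $r$ be as in Proposition \ref{P-cut}. Then $r\le c$, so $\partial\bC\le VV^*\le f$. Put $z_1=z(1-c_f^M)\in D$. Then $A:=C_1z_1=C_2z_1$ is a projection commuting with $M_1$ and $M_2$, and $A-Q_2z_1$ is small. By Lemma \ref{L-inv}, $z_1=0$.

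Let $\alpha$ be an automorphism as in the statement. It extends to the ultraproducts, and then to $\cM$, because $\varphi\circ\alpha\circ E_M$ is a faithful normal state on the inductive limit. The standard implementation of the extension normalizes $D$ and commutes with $e_N$, $Q_1$ and $Q_2$. The construction of $f$ uses only these objects and $\widehat E$. Hence $\alpha(f)=f$.
\end{proof}

\section{Consequences}

Recall from Proposition \ref{P-amen} that $Mz$ is the largest direct summand of $M$ having no non-zero direct summand amenable relative to $M_1$ or $M_2$.

\begin{theorem}\label{T-main}
Let $(M,E)=(M_1,E_1)\star_N(M_2,E_2)$ be any amalgamated free product of $\sigma$-finite von Neumann algebras.
\begin{itemize}
\item[(1)] There is a projection $f\in N'\cap M$ with $c_f^M=z$ such that
\[
\cZ(M)f\subseteq\cZ(N)f,\qquad M_\omega f\subseteq N_\omega f .
\]
With $c=s(E(f))$, the equation $xf=\pi(x)f$ defines a unital normal embedding $\pi:M_\omega z\to N_\omega c$, which maps $\cZ(M)z$ into $\cZ(N)c$.
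\item[(2)] There is a projection $\tilde f\in\widetilde N'\cap M$, with central support $z$ in $\widetilde M$, such that
\[
\cZ(\widetilde M)\tilde f\subseteq\cZ(\widetilde N)\tilde f,\qquad(\widetilde M)_\omega\tilde f\subseteq(\widetilde N)_\omega\tilde f .
\]
The resulting embedding intertwines the dual actions. Hence the flow of weights of $Mz$ is a factor of that of $N\tilde c$, where $\tilde c=s(E(\tilde f))$.
\end{itemize}
\end{theorem}
\begin{proof}
(1) Take $f$ and $\pi$ from Proposition \ref{P-key}. Replace $f$ by $fz$, and then $\pi$ by $\pi(\cdot)c$. For $x\in M_\omega z\subseteq D$ we have $\pi(x)E(f)=E(xf)\in N^\omega$, with $E(f)\in\cZ(N)$. So $\pi(x)$ is determined by $xf$ and lies in $N^\omega$, hence in $N_\omega c$. If $x\in\cZ(M)z$, the same formula gives $\pi(x)\in\cZ(N)c$. If $\pi(x)=0$, then $xufu^*=0$ for all $u\in M^u$, so $x=xz=0$.

(2) Let $p$ be the largest elementary projection of $\widetilde M$. It is fixed by $\theta$, so it lies in $\cZ(M)$. The pairs $(a_1,a_2)$ that satisfy Definition \ref{D-el} for $p$ in $\widetilde M$ form a $\sigma$-weakly compact, convex, $\theta$-invariant set. By the Markov--Kakutani theorem one such pair lies in $M$. Since $E_i$-rows are $\widetilde E_i$-rows, $p$ is elementary in $M$, that is, $z\le1-p$. Apply (1) to $\widetilde M$ and multiply the resulting projection by $z$. By the last assertion of Proposition \ref{P-key}, the product $\tilde f$ is fixed by $\theta$, so it lies in $M$. The embedding is determined by $\tilde f$, and is therefore equivariant.
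\end{proof}

\begin{corollary}\label{C-main}
Assume that $z\ne0$.
\begin{itemize}
\item[(1)] If $N$ is a factor, then so is $Mz$. If $N$ is a full factor, then so is $Mz$.
\item[(2)] If $N$ is a factor of type III$_1$, then so is $Mz$. If $N$ is a factor of type III$_\lambda$ with $0<\lambda<1$, then $Mz$ is of type III$_1$ or III$_{\lambda^{1/n}}$ for some $n\ge1$. If $N$ is a semifinite factor, then $Mz$ is not of type III$_0$.
\item[(3)] If $N$ is a direct sum of full factors, for instance atomic, then $Mz$ is a direct sum of at most $\dim\cZ(N)$ full factors.
\item[(4)] If $N$ is of type I, then $M_\omega z$ and $(\widetilde M)_\omega z$ are commutative.
\end{itemize}
\end{corollary}
\begin{proof}
Assertions (1) and (4) are immediate. For (2), the flow of weights of $N$ is respectively trivial, periodic, or the translation flow on $\mathbb R$, and one lists its factors. In (3) we have $N_\omega=\cZ(N)$. So for $x\in M_\omega z$ we get $xf\in M$, that is, $(x-E_M(x))f=0$. Injectivity of $\pi$ gives $x\in M$. Thus $M_\omega z=\cZ(M)z$, and this algebra embeds normally into the atomic algebra $\cZ(N)$.
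\end{proof}

If $M_1$ and $M_2$ are amenable, then $M(1-z)$ is simply the largest amenable direct summand of $M$. For example, let $G=G_1*_KG_2$, where $G_1,G_2$ are second countable amenable locally compact groups with a common compact open subgroup $K$. Then $L(G)=L(G_1)\star_{L(K)}L(G_2)$ \cite[Proposition 2.22]{HR}. So $L(G)$ is the direct sum of an amenable algebra and countably many full factors.

\begin{remark}\label{R-sharp}{\rm
The summand $M(1-z)$ has to be excluded. If $M_2=N$, then $M=M_1$ is arbitrary. The algebra $\mathbb C^2\star\mathbb C^2$ has a non-trivial diffuse part in its center although $N=\mathbb C$.

The projection $f$ is needed even when $z=1$. Let $A=\mathbb C^2$ and $P_i=A\otimes L(\mathbb Z)$, and let $P=P_1\star_AP_2=A\otimes L(\mathbb F_2)$ be the tracial amalgamated free product. Inside $M=M_2(\mathbb C)\otimes P$ put
\[
N=\mathbb Ce_{11}\oplus(e_{22}\otimes A),\qquad M_1=\mathbb Ce_{11}\oplus(e_{22}\otimes P_1),\qquad M_2=M_2(\mathbb C)\otimes P_2 .
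\]
The algebras $M_1$ and $M_2$ are amenable, generate $M$, and are free over $N$ for the trace-preserving expectation. So $z=1$. But $\cZ(M)=1\otimes A$ is not contained in $N$. Here $f=e_{22}$ works.
}\end{remark}

We now give conditions on the two inclusions under which no cutting is needed. The inclusion $M_i\supseteq N$ is \emph{entirely non-trivial} if no non-zero direct summand of $N$ is a direct summand of $M_i$ \cite{Ue13}. By \cite[Theorem 2]{BH}, $M_1\not\preceq_{M_1}N$ if and only if every normal $M_1$-bimodular completely positive map $\langle M_1,N\rangle\to M_1$ is zero. For a non-zero projection $p\in N'\cap M_i$ define
\[
\Ind_i(p)=\|E_i^{-1}(p)\|=\inf\{K\,|\,p\lhd_iK1\}\in[1,\infty].
\]
When $M_i\supseteq N$ are factors, $\Ind_i(1)$ is Kosaki's index of $E_i$.

\begin{theorem}\label{T-explicit}
Assume one of the following:
\begin{itemize}
\item[(a)] $M_1\not\preceq_{M_1}N$, and $M_2\supseteq N$ is entirely non-trivial;
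\item[(b)] $\Ind_1(p)^{-1}+\Ind_2(q)^{-1}<1$ for all non-zero projections $p\in N'\cap M_1$ and $q\in N'\cap M_2$.
\end{itemize}
Then the following hold.
\begin{itemize}
\item[(1)] $z=1$.
\item[(2)] Let $t_n\in\mathbb R$, and let $(x_n)$ be a bounded sequence in $M$ such that $x_n\sigma_{t_n}(y)-yx_n\to0$ strongly along $\omega$ for all $y\in M$. Then $x_n-E(x_n)\to0$ strongly along $\omega$. In particular, $M'\cap M^\omega=M'\cap N^\omega$.
\item[(3)] $(\widetilde M)_\omega\subseteq(\widetilde N)_\omega$. In particular, $\cZ(\widetilde M)=\cZ(\widetilde M_1)\cap\cZ(\widetilde M_2)\cap\cZ(\widetilde N)$.
\item[(4)] Every unitary of $M$ implementing some $\sigma_t$ lies in $N$. If $M$ is a full factor, then $t_n\to0$ in Connes's topology $\tau(M)$ if and only if $\Ad w_n\circ\sigma_{t_n}\to\mathrm{id}$ in $\mathrm{Aut}(M)$ for some $w_n\in N^u$.
\end{itemize}
\end{theorem}
\begin{proof}
All four assertions rest on the following claim.

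\medskip
\emph{Claim. Let $b_i\in(N'\cap M_i)_+$ and $h_i\in\cZ(M_i)_+$ satisfy $b_i\lhd_ih_i$ and $\varphi(h_i)\le\varphi(b_1)+\varphi(b_2)$ for $i=1,2$. Then $b_1=b_2=0$.}
\medskip

Assume (a). As in Proposition \ref{P-amen}, $S(m\otimes\xi)=mb_1^{1/2}\xi$ is a bounded $M_1$-bimodule map $L^2(M_1)\otimes_NL^2(M_1)\to L^2(M_1)$. The normal bimodular map $X\mapsto S(X\otimes1)S^*$ on $\langle M_1,N\rangle$ must vanish, so $b_1=0$. Then $\varphi(h_2)\le\varphi(b_2)$, and hence $b_2=h_2$. For a contraction $m\in M_2^\circ$ the pair $(1,m)$ is a row, so $mh_2m^*=0$. Thus the central projection $p=s(h_2)$ of $M_2$ satisfies $M_2^\circ p=0$, and so $M_2p=Np$. From $(p-E(p))p=0$ we get $p=1_{\{1\}}(E(p))\in N$. Entire non-triviality forces $p=0$.

Assume (b), and suppose that $\varphi(b_1+b_2)>0$. Put $\kappa_i=\varphi(b_i)/\varphi(b_1+b_2)$, so that $\kappa_1+\kappa_2=1$ and $\varphi(b_i)\ge\kappa_i\varphi(h_i)$. If $\kappa_i>0$, the last inequality shows that the spectral projection $p_i$ of $b_ih_i^{-1}s(h_i)$ for $[\kappa_i,1]$ is non-zero. It satisfies $\kappa_ip_i\lhd_i1$. If $\kappa_i=0$, put $p_i=1$. In both cases $\Ind_i(p_i)^{-1}\ge\kappa_i$, which contradicts (b). This proves the claim.

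(1) Write $1-z=a_1+a_2$ as in Definition \ref{D-el}. Apply the claim to $b_i=E_{M_i}(a_i)$ and $h_i=E_{M_i}(1-z)$.

(2) Define $V:H\to H^\omega$ by $V\xi=(x_n\Delta^{it_n}\xi)_n$. Testing on $JMJ\xi_0$ shows that $V$ intertwines the left $M$-actions. Also $VJyJ=(J\sigma_{t_n}(y)J)_nV$, so $V^*\langle M,M_i\rangle V\subseteq\langle M,M_i\rangle$. By \eqref{Eq-LR}, the projection $L_i-e_N=1-L_{\bi}=L_i(1-e_{M_i})$ belongs to $\langle M,M_i\rangle$, and $L_i-e_N\lhd_i1-e_{M_i}$. Define $b_i,h_i\in M_i$ by
\[
b_ie_{M_i}=e_{M_i}V^*(L_i-e_N)Ve_{M_i},\qquad h_ie_{M_i}=e_{M_i}V^*(1-e_{M_i})Ve_{M_i}.
\]
Then $b_i\in N'\cap M_i$, $h_i\in\cZ(M_i)$ and $b_i\lhd_ih_i$. Since $L_1+L_2-2e_N=1-e_N$,
\begin{equation}\label{Eq-euler}
E(h_i)\le E(b_1+b_2)=d,\qquad\text{where }de_N=e_NV^*(1-e_N)Ve_N .
\end{equation}
The claim gives $0=\varphi(d)=\lim_{n\to\omega}\|(x_n-E(x_n))\xi_0\|^2$.

(3) The hypotheses need not pass to the cores, so we average over $\theta$. Let $e$ be the Jones projection of $\widetilde N^\omega\subseteq\widetilde M^\omega$, and let $\psi$ be the weight on the basic construction associated with a state as in Section 3. The unitary group of $(\widetilde M)_\omega$ acts isometrically on $L^2(\psi)$ by conjugation. So the $\sigma$-weakly closed convex hull of $\{u^*eu\,|\,u\in(\widetilde M)_\omega^u\}$ contains exactly one fixed point $k$. By uniqueness, $k$ is fixed by $\theta$. Write $eke=ne$ with $n\in\widetilde N^\omega$, and let $d\in\cZ(N)$ be the image of $1-n$ under the canonical expectation $\widetilde N^\omega\to\widetilde N$.

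The construction in (2), applied to $\widetilde M$ with $t_n=0$, attaches to each such $u$ contractions $b_i,h_i$ satisfying \eqref{Eq-euler}. Its right side is the expectation onto $\widetilde N$ of $1-\widetilde E^\omega(u)^*\widetilde E^\omega(u)$. Take limits of convex combinations that approximate $k$. We obtain positive contractions $b_i\in\widetilde N'\cap\widetilde M_i$ and $h_i\in\cZ(\widetilde M_i)$ with $b_i\lhd_ih_i$ (for rows in $\widetilde M_i$) and $\widetilde E(h_i)\le\widetilde E(b_1+b_2)=d$. All such quadruples form a compact convex $\theta$-invariant set, so one of them is fixed by $\theta$. The claim applies to it and gives $d=0$. Hence $n=1$ and $k\ge e$. As $\psi(k)\le1=\psi(e)$, we get $k=e$. So $(\widetilde M)_\omega$ commutes with $e$, which means that it lies in $\widetilde N^\omega$.

(4) The first assertion is (2) for constant sequences. Suppose that $\Ad u_n\circ\sigma_{t_n}\to\mathrm{id}$ with $u_n\in M^u$. Then $\|\varphi\circ\Ad u_n-\varphi\|\to0$. So $(u_n)$ defines a unitary of $M^\omega$ and satisfies the hypothesis of (2). This unitary lies in $N^\omega$, and it is represented by unitaries $w_n\in N$. Since $\omega$ is arbitrary, the $w_n$ can be chosen so that $w_nu_n^*\to1$ $*$-strongly as $n\to\infty$. Then $\Ad w_n\circ\sigma_{t_n}\to\mathrm{id}$. The converse is the definition of $\tau(M)$.
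\end{proof}

\begin{remark}\label{R-index}{\rm
Condition (b) holds for all proper irreducible subfactors, unless both expectations have index $2$. More generally, suppose that $M_i\supseteq N$ has no trivial corner in the sense of \cite{HV}, that is, $pM_ip\ne Np$ for all non-zero $p\in(N'\cap M_i)^p$. Then $\Ind_i(p)\ge2$ for all such $p$.

Indeed, suppose that $K=\Ind_i(p)<2$. One-element rows give $pyp\le KE(y)$ for $y\in(M_i)_+$. Taking $y=p$ shows that $E(p)$ is invertible on its support. Now let $x=x^*\in pM_ip$ with $E(x)=0$. Taking $y=\|x\|p\pm x$ gives $\|x\|\le(K-1)\|x\|$, so $x=0$. Hence $pM_ip=Np$.

The inequality in (b) cannot be relaxed. If $N=\mathbb C$ and $M_1,M_2$ are atomic and commutative, then (b) says that $\varphi(p)+\varphi(q)<1$ for all atoms $p\in M_1$, $q\in M_2$. If some sum exceeds $1$, then $p\wedge q$ is a non-zero central projection. Equality occurs for $L(\mathbb Z_2*\mathbb Z_2)$, which is not a factor.
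}\end{remark}

We close with what is not proved here. Unlike the results of \cite{Ue11a} for $N=\mathbb C$, Theorem \ref{T-main} gives no closed formula for $z$ in terms of the two inclusions, and it does not describe $M(1-z)$ beyond Proposition \ref{P-amen}. Also, it controls $M_\omega$, which decides fullness. We control the larger algebra $M'\cap M^\omega$ only under the hypotheses of Theorem \ref{T-explicit}.

\end{document}
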